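\documentclass[12pt,a4paper]{article}
\usepackage[top=25truemm,bottom=35truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\MP}{M_{\rm Pl}}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\lm}{\lambda_{\rm mix}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Absolute vacuum stability with a 125\,GeV Higgs boson\\[2mm]
in the $U(1)_\chi$ flatland model}\\[10mm]
{\bf Abstract}\\[4mm]
\parbox{13.5cm}{\hspace{5mm}
We determine the ground state of the classically scale invariant $U(1)_\chi$ model
whose $\MSb$ quartic couplings all vanish at the Planck scale.
From the signs of the running couplings, it had been concluded that a stable vacuum needs
$M_h\gtrsim129$\,GeV, and that $M_{Z'}\lesssim3.7$\,TeV if one Majorana Yukawa coupling dominates.
We remove both restrictions by bounding the renormalization group improved one-loop potential
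in all field directions.
The electroweak vacuum is the global minimum at the measured Higgs mass,
for every right-handed neutrino spectrum and for $g_\chi(\MP)\le0.1$,
that is, $M_{Z'}\gtrsim2.2$\,TeV.
Stability puts no upper bound on $M_{Z'}$.
The finite one-loop terms responsible for this also dominate the singlet scalar mass.
We obtain it in closed form, and find about 7--12\,GeV for $Z'$ masses from 3 to 100\,TeV.
}
\end{center}

\section{Introduction}

The mass of the Higgs boson is now known to one part in a thousand \cite{PDG},
\begin{equation}
 M_h=125.20\pm0.11\ {\rm GeV}.
\label{Higgs}
\end{equation}
With this value, the Higgs quartic coupling $\lambda_H$ of the standard model (SM)
and its $\beta$ function are both very small near the reduced Planck scale
$\MP=2.435\times10^{18}$\,GeV \cite{Bezrukov,Degrassi,Buttazzo}.
Such a behavior had been anticipated from the multiple point principle \cite{FN}
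and from asymptotically safe gravity \cite{SW}.

The flatland scenario reads this as a sign that the whole scalar potential vanishes at $\MP$
\cite{IO,CJL,HIO1,HIO2}.
An extra $U(1)$ gauge symmetry is broken by the Coleman-Weinberg (CW) mechanism \cite{CW},
and a radiatively induced portal coupling then breaks the electroweak (EW) symmetry.
References \cite{HIO1,HIO2} derived a condition $K<1$ on the $\beta$ function coefficients for this to happen,
and it has guided later model building \cite{HTY}.
The $U(1)_\chi$ model of Ref.~\cite{CJL} is one of the few three-generation models that satisfy it.

Haba and Yamaguchi \cite{HY} studied the vacuum of this model
with two-loop renormalization group equations (RGEs).
They showed that the running $\lambda_H$ cannot stay positive unless $M_h\gtrsim129$\,GeV,
and so took the vacuum to be metastable.
The same conclusion was drawn for another flatland model \cite{HIKY}.
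From the positivity of the singlet quartic coupling, they also obtained
$M_{Z'}\lesssim3.7$\,TeV for $N_\nu=1$, where $N_\nu$ counts the large, equal Majorana Yukawa couplings.
Stable vacua are known in classically conformal $U(1)$ models with a sizable gauge coupling \cite{OOT},
but the flat boundary condition is not imposed there.

Stability is a property of the effective potential,
which differs from the running tree-level potential by finite loop terms \cite{FJSE,CEQ}.
In the SM these terms move the critical Higgs mass by only $0.15$\,GeV \cite{Bezrukov}
and the critical top mass by $0.06$\,GeV \cite{Hiller}, and they are usually dropped.
Our starting point is that they cannot be dropped in the flatland scenario.
The boundary condition holds both quartic couplings so close to zero
that the finite terms decide the sign of the potential.

In this paper, we keep these terms and find the global minimum analytically.
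In Sect.~\ref{sec:model}, we split the two-field potential into three parts
and solve for the vacuum with an arbitrary Majorana spectrum.
A solution exists for any $M_{Z'}\ll\MP$ above about 2.2\,TeV,
and the condition $K<1$ turns out to be unnecessary.
In Sect.~\ref{sec:vacuum}, we derive our main result:
{\it for $g_\chi(\MP)\le0.1$ and the measured Higgs mass,
this vacuum is the global minimum over all backgrounds in which the particle masses are below $\MP$.}
The argument holds down to $M_h\simeq123$\,GeV.
Section~\ref{sec:exp} gives the predicted masses and compares them with experiments.
We work with the one-loop potential improved by the RGEs, and estimate the higher orders.
As in Ref.~\cite{HY}, the boundary condition is imposed on the $\MSb$ couplings,
and gravitational corrections are left out.

\section{Effective potential of the $U(1)_\chi$ model in the flatland scenario}
\label{sec:model}

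The model contains the SM fields, three right-handed neutrinos $N_i$, and a complex singlet $\Phi$,
with the charges of Table~\ref{charges}.
The tree-level potential and the Majorana Yukawa terms are
\begin{equation}
 V_0=\lambda_H|H|^4+\lambda_\Phi|\Phi|^4+\lm|H|^2|\Phi|^2,\qquad
 {\cal L}_M=-\sum_i y_i\,\Phi\overline{N_i^c}N_i+{\rm h.c.}
\end{equation}
The $Z'$ boson couples to $g_{\rm mix}Y+gX$, where $g\equiv g_\chi$.
The flatland condition is
\begin{equation}
 \lambda_H=\lambda_\Phi=\lm=g_{\rm mix}=0\qquad{\rm at}\quad\mu=\MP.
\label{flat}
\end{equation}
We assume $g_P\equiv g(\MP)\le0.1$.
The neutrino Dirac Yukawa couplings are neglected, which is justified in Sect.~\ref{sec:exp}.

\begin{table}[t]
\centering
\begin{tabular}{|c|cccccccc|}\hline
 & $Q$ & $U^c$ & $D^c$ & $\ell$ & $E^c$ & $N^c$ & $H$ & $\Phi$\\ \hline\hline
$Y$ & $1/6$ & $-2/3$ & $1/3$ & $-1/2$ & $1$ & $0$ & $1/2$ & $0$\\
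$X$ & $1/5$ & $1/5$ & $-3/5$ & $-3/5$ & $1/5$ & $1$ & $-2/5$ & $2$\\ \hline
\end{tabular}
\caption{Hypercharges and $U(1)_\chi$ charges.}
\label{charges}
\end{table}

We use the abbreviations
\begin{equation}
 \kappa=\frac1{16\pi^2},\quad
 g_H=g_{\rm mix}-\frac45g\equiv-xg,\quad
 \bar g^2=g_2^2+g_Y^2+g_H^2,\quad
 u_i=\frac{y_i^2}{g^2},\quad
 \sigma_n=\sum_iu_i^n .
\end{equation}
The RGEs are collected in Appendix~\ref{app:RGE}.
They give $0.79<x\le0.8$ between the top mass $M_t$ and $\MP$.

Take the background $H=(0,h/\sqrt2)^T$, $\Phi=\phi/\sqrt2$, and define
\begin{equation}
 w=\frac14\bar g^2h^2,\qquad z=4g^2\phi^2 .
\end{equation}
The squared masses of $t$, $W$ and $N_i$ are $y_t^2h^2/2$, $g_2^2h^2/4$ and $u_iz/2$.
Those of the two massive neutral vectors are the roots $\rho_\pm$ of
\begin{equation}
 \rho^2-(w+z)\rho+wz-\xi=0,\qquad \xi=g_H^2g^2h^2\phi^2 .
\label{roots}
\end{equation}
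In the $\MSb$ scheme, a vector of squared mass $\rho$ adds $\frac34\kappa F(\rho)$ to the potential,
where $F(\rho)=\rho^2[\ln(\rho/\mu^2)-5/6]$.
A Weyl fermion adds $-\frac12\kappa\rho^2[\ln(\rho/\mu^2)-3/2]$.
Scalar loops are quadratic in the quartic couplings.
They are of higher order where these couplings are loop-sized,
and a small relative correction elsewhere, so we omit them.
With this counting, the sign of the potential is gauge independent \cite{AFS}.

The $Z$-$Z'$ mixing can be treated without expanding in $h/\phi$.
Raise $\xi$ in Eq.~(\ref{roots}) from zero to its actual value, at fixed $w$ and $z$.
Since $d\rho_\pm/d\xi=\pm1/(\rho_+-\rho_-)$, we have
\begin{equation}
 \frac{d}{d\xi}\left[F(\rho_+)+F(\rho_-)\right]
 =\frac1{\rho_+-\rho_-}\int_{\rho_-}^{\rho_+}d\rho\left(2\ln\frac{\rho}{\mu^2}+\frac43\right).
\end{equation}
The interval is centered at $(w+z)/2$ and lies within $[0,w+z]$.
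By concavity, the average of $\ln\rho$ over it is between $\ln(w+z)-1$ and $\ln(w+z)-\ln2$.
Integrating over $\xi$, we can thus write the potential as
\begin{equation}
 V=\frac14\lambda_H^{\rm eff}h^4+\frac14\lm^{\rm eff}h^2\phi^2+\frac{\kappa}{64}\,Uz^2 ,
\label{V}
\end{equation}
where $\lambda_H^{\rm eff}$ depends only on $h$, $U$ depends only on $\phi$, and
\begin{equation}
 \lm^{\rm eff}=\lm+6\kappa g_H^2g^2\left(\ln\frac{w+z}{\mu^2}-\frac13+\vartheta\right),
 \qquad 0\le\vartheta\le1-\ln2 .
\label{mixeff}
\end{equation}
Evaluating the first term of Eq.~(\ref{V}) at $\mu^2=w$ and the last at $\mu^2=z$, we obtain
\begin{align}
 \lambda_H^{\rm eff}&=\lambda_H+\kappa(c_t-c_V),\label{Heff}\\
 c_t&=3y_t^4\left(\frac32-\ln\frac{2y_t^2}{\bar g^2}\right),\qquad
 c_V=\frac38g_2^4\left(\frac56+\ln\frac{\bar g^2}{g_2^2}\right)+\frac5{32}\bar g^4,\label{ctcV}\\
 U&=\frac{\lambda_\Phi}{\kappa g^4}+C,\qquad
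 C=-40+8\sum_iu_i^2\left(\frac32-\ln\frac{u_i}2\right).\label{U}
\end{align}

Large ratios of the two fields are handled by the usual effective theory method \cite{multi}.
For $w<z$, the $Z'$ boson and the $N_i$ are integrated out at $\mu^2=z$.
The last term of Eq.~(\ref{V}) is then a vacuum energy,
and the other two run down to $\mu^2=w$ with the $U(1)_\chi$ interactions switched off.
All our inequalities allow for this decoupling at any scale.
For $w>z$, we evaluate Eq.~(\ref{mixeff}) at $\mu^2=w$.
Any remaining large logarithm is then multiplied by a power of $z/w$ relative to the $h^4$ term.
For $\sqrt w<M_t$, we use the ordinary SM potential at $\mu=M_t$.

Let us now find the $U(1)_\chi$ breaking vacuum $\phi=v_\Phi$, in which $M_{Z'}=2gv_\Phi$.
We set
\begin{equation}
 s=\ln\frac{\sqrt z}{M_{Z'}},\qquad L=\ln\frac{\MP}{M_{Z'}}\gg1,
\end{equation}
and write $d/ds$ as a prime.
The singlet potential is proportional to $e^{4s}U(s)$.
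Its stationarity at $s=0$ and the condition (\ref{flat}) read
\begin{equation}
 U(0)=-\frac B4,\qquad U(L)=C,\qquad{\rm where}\quad B\equiv U'(0).
\label{bc}
\end{equation}
The Higgs condensate shifts $U(0)$ by about $8M_h^2v_H^2/(\kappa M_{Z'}^4)<0.1$, with $v_H=246$\,GeV.
This is negligible beside $C$, and we restore it in the next section.
The singlet mass is given by
\begin{equation}
 M_\phi^2=\kappa g^4v_\Phi^2\left(B+\tfrac14U''\right)\simeq\kappa g^4v_\Phi^2B .
\label{MphiB}
\end{equation}

The RGEs give $U'=96-16\sigma_2+{\cal O}(\kappa g^2)$.
A minimum needs $B>0$, which bounds the $u_i$ and hence $C$.
Equation (\ref{bc}) then forces $\sigma_2=6$, up to terms of order $1/L$ and $\kappa g^2L$.
The shape of the spectrum remains free, and we describe it by
\begin{equation}
 p_i=\frac{M_{N_i}^4}{\sum_jM_{N_j}^4},\qquad S=-\sum_ip_i\ln p_i,\qquad 0\le S\le\ln3 .
\end{equation}
The cases of Ref.~\cite{HY} have $S=\ln N_\nu$.
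Inserting $u_i^2=6p_i$ in Eq.~(\ref{U}), we find
\begin{equation}
 C=32-24\ln\frac32+24S,\qquad 22.2<C<48.7 .
\label{C}
\end{equation}
In particular, the finite term is positive for every spectrum.

The curvature of $U$ follows from $U''\simeq-16\sigma_2'$ and the RGE of $u_i$:
\begin{equation}
 U''=-64\kappa g^2D,\qquad D=4\sigma_3+12\sigma_1-6(6+a),
\end{equation}
where $a\simeq7.84$ is the one-loop coefficient of $\beta_g$.
With $\sigma_2=6$, this becomes
\begin{equation}
 D=4\sum_iu_i\left(u_i-\sqrt3\right)^2+48\sqrt3-6(6+a).
\label{D}
\end{equation}
The function $u(u-\sqrt3)^2$ is below $0.77$ for $u\le\sqrt3$ and below $1.27$ for $u\le\sqrt6$,
and at most one $u_i$ exceeds $\sqrt3$.
Hence $0<D<11.4$.
For $N_\nu=1$, 2 and 3, the values are $D=5.14$, $0.10$ and $1.81$.
Equation (\ref{bc}) now has the solution
\begin{equation}
 U(s)=B\left(s-\frac14\right)-32\kappa g^2Ds^2,\qquad
 B=\frac CL+32\kappa g^2DL>0 .
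\label{Usol}
\end{equation}
The relative corrections are of order $1/L$ and $2a\kappa g^2L$,
both a few percent or less for TeV-scale masses.
The two-loop $g^6$ terms of $\beta_{\lambda_\Phi}$ are nearly constant along the flow.
They only shift the required value of $\sigma_2$, and leave Eq.~(\ref{Usol}) unchanged to this accuracy.

Next, the EW scale fixes $L$.
We write the SM mass term as $-\frac12m^2|H|^2$, so that $m^2(M_{Z'})=-\lm^{\rm eff}v_\Phi^2$.
Up to terms of order $\kappa g^2$, the homogeneous part of the RGE of $\lm$ is the SM RGE of $m^2$.
Continuing $m(\mu)$ upward with that equation, we have $(\lm/m^2)'=12\kappa x^2g^4/m^2$.
Thus $\lm$ is negative, and
\begin{equation}
 \frac1{v_\Phi^2}=\frac{12\kappa x^2g^4L}{\bar m^2},\qquad
 \frac1{\bar m^2}\equiv\frac1L\int_0^L\frac{ds}{m^2}.
\label{vphi}
\end{equation}
The SM parameter $m$ is 131\,GeV at $M_t$,
and varies by no more than about 10\% up to the Planck scale \cite{Buttazzo}.
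We use $\bar m=140$\,GeV and $x=0.795$ as reference values.
Equations (\ref{MphiB}), (\ref{Usol}) and (\ref{vphi}) give the spectrum
\begin{align}
 M_{Z'}&=\frac{\bar m}{xg\sqrt{3\kappa L}},\qquad
 M_{N_i}=\left(\frac{3p_i}2\right)^{1/4}M_{Z'},\label{MZ}\\
 M_\phi&=\frac{\bar m}{xL}\left[\frac83-2\ln\frac32+2S+\frac83\kappa g^2DL^2\right]^{1/2}.\label{Mphi}
\end{align}
Since $Le^{-2L}$ is monotonic, Eq.~(\ref{MZ}) determines one $L$ for each $g$.
The overall size of the $y_i(\MP)$ is then fixed by $U'(L)=96-16\sigma_2+{\cal O}(\kappa g^2)$.
Therefore there is one solution for each $g$ and each set of $p_i$.
The range $g_P\le0.1$ corresponds to $M_{Z'}\gtrsim2.2$\,TeV and $L<35$,
and $M_{Z'}$ grows roughly as $1/g$.

We can now compare with the earlier analyses.
If $C$ is dropped, only the last term in Eq.~(\ref{Mphi}) survives.
It gives $M_\phi\simeq5$\,GeV for $N_\nu=1$ and $g=0.1$, which matches the numerical value in Ref.~\cite{HY}.
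For equal couplings one has $D=6(6+a)(1/K-1)$, with $K=(6+a)\sqrt{N_\nu/6}/(4+2N_\nu)$.
So, without $C$, the condition $B>0$ is the criterion $K<1$ of Refs.~\cite{HIO1,HIO2}.
However, $C$ is of lower order in $g^2$ than the term containing $D$,
and at weak coupling it produces a CW minimum whatever the value of $K$.
For example, the three-generation $B-L$ model has $K>1$.
There $a\le12$ and $D>-25$, and $B$ is positive for $g\lesssim0.05$.

\section{Absolute stability of the electroweak vacuum}
\label{sec:vacuum}

The vacuum found above has negative energy.
We show that there is no lower one, by examining the three terms of Eq.~(\ref{V}) in turn.

First, we take the Higgs direction.
Let $r=\ln(\MP/\sqrt w)$, which runs from 0 at the Planck scale to 37.2 at $M_t$.
For the Higgs mass (\ref{Higgs}), the condition $\lambda_H(\MP)=0$ gives (see Appendix~\ref{app:RGE})
\begin{equation}
 g_2^2=0.260,\quad g_Y^2=0.220,\quad g_3^2=0.246,\quad y_t=0.380\pm0.002
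 \qquad{\rm at}\quad\mu=\MP .
\label{input}
\end{equation}
It is instructive to expand around $r=0$, with the central values and $g\to0$:
\begin{equation}
 \lambda_H\simeq\kappa\left(-0.012\,r+0.0033\,r^2\right),\qquad
 c_t-c_V\simeq0.053+0.005\,r .
\label{central}
\end{equation}
The running coupling is indeed negative just below $\MP$, as found in Ref.~\cite{HY}.
But its lowest value is only $-7\times10^{-5}$, and the finite term is about five times as large.
The lowest value of $\lambda_H^{\rm eff}$ is $+3\times10^{-4}$.

To cover all scales and the uncertainty of the input, we need a bound rather than an expansion.
In Appendix~\ref{app:bound}, we prove from the one-loop RGEs that,
for $y_t(\MP)\ge0.375$ and $g_P\le0.1$,
\begin{equation}
 \frac{\lambda_H^{\rm eff}}{\kappa}\ge
 \begin{cases}
  0.0025\,r^2-0.0176\,r+0.045 & (0\le r\le10),\\
  0.0025\,r^2-0.017\,r-0.006 & (10\le r\le37.2).
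 \end{cases}
\label{Hbound}
\end{equation}
These quadratics imply, for all $r$,
\begin{equation}
 \lambda_H^{\rm eff}>0.014\,\kappa,\qquad
 \lambda_H^{\rm eff}>7\times10^{-4}\,\kappa\left(r+\frac16\right)^2 .
\label{Hbound2}
\end{equation}
The Higgs direction is therefore stable.
By Eq.~(\ref{ytMh}), the assumption $y_t(\MP)\ge0.375$ holds for $M_h\gtrsim123$\,GeV.

Higher orders do not use up this margin.
The two-loop SM term of $\beta_{\lambda_H}$ \cite{Buttazzo} is $-0.04\kappa^2$ at the point (\ref{input}),
which changes the slope of $\lambda_H/\kappa$ by $3\times10^{-4}$.
The top and QCD two-loop part of $\lambda_H^{\rm eff}$ is \cite{Degrassi}
\begin{equation}
 \kappa^2y_t^4\left[8g_3^2\left(3l^2-8l+9\right)
 -\frac32y_t^2\left(3l^2-16l+23+\frac{\pi^2}3\right)\right],\qquad l=\ln\frac{2y_t^2}{\bar g^2},
\end{equation}
and it equals $+0.003\kappa$.

There is also an independent check against a multi-loop calculation.
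In the SM, Ref.~\cite{Hiller} finds $\lambda_H>0$ for $M_t<171.04$\,GeV,
and $\lambda_H^{\rm eff}>0$ for $M_t<171.10$\,GeV.
With $d\lambda_H/dM_t\simeq-0.0066$\,GeV$^{-1}$ near the Planck scale,
Eq.~(\ref{central}) reproduces this gap of $0.06$\,GeV.
It also places the flatland trajectory $0.01$\,GeV above the first value, well inside the gap.
The much larger uncertainty of $M_t$ is irrelevant to this comparison,
because the trajectory is selected by $\lambda_H(\MP)=0$.

Second, we take the singlet direction.
By Eq.~(\ref{Usol}), $U(s)$ is concave, changes sign near $s=1/4$, and reaches $C>0$ at the Planck scale.
So $U$ is positive everywhere in between.
For $L<35$, we also have
\begin{equation}
 U'\ge\frac CL>0.6\quad(s\le7),\qquad
 U\ge\frac{27}{4}\,\frac CL>4.2\quad(7\le s\le L).
\label{Ubound}
\end{equation}
These inequalities rest on $C$.
They are insensitive to the two-loop shift of $D$, which is a few tenths.

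This shows why the bound $M_{Z'}\lesssim3.7$\,TeV does not arise.
Reference \cite{HY} sets $\lambda_\Phi(v_\Phi)=\frac{11}6\beta_{\lambda_\Phi}$
and requires $\lambda_\Phi(M_{Z'})>0$.
At one loop this means $\frac{11}6+\ln2g>0$, or $g>0.08$,
and with two-loop running the limit found there is $0.055$.
The factor $11/6$ applies to the coupling defined by the fourth derivative of the potential.
But any CW potential, $V\propto\phi^4[\ln(\phi/v_\Phi)-1/4]$,
has a negative fourth derivative for $\phi<e^{-11/6}v_\Phi$, and still has its global minimum at $v_\Phi$.
The requirement only tests whether the point $\phi=2gv_\Phi$ lies in that region.

Finally, we take the mixed directions, where the negative $\lm$ could open a deeper valley.
Appendix~\ref{app:bound} gives
\begin{equation}
 \lm^{\rm eff}\ge-9.6\,\kappa g_P^4\left(r+\frac16\right).
\label{mixbound}
\end{equation}
We minimize Eq.~(\ref{V}) over $h$ and write the result as
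\begin{equation}
 \min_hV=\frac\kappa{64}M_{Z'}^4\,e^{4s}\left[U(s)-\delta(s)\right],\qquad\delta\ge0 .
\label{W}
\end{equation}
At each $h$, the first two terms of Eq.~(\ref{V}) are at least
$-(\lm^{\rm eff})^2\phi^4/(16\lambda_H^{\rm eff})$ if $\lm^{\rm eff}<0$, and are non-negative otherwise.
The dependence on $r$ cancels between Eqs.~(\ref{Hbound2}) and (\ref{mixbound}).
Using $g_P^4/g^4<1.08$, we obtain
\begin{equation}
 \delta\le\frac{9.6^2\times1.08}{4\times7\times10^{-4}}\,g_P^4<3.6\left(\frac{g_P}{0.1}\right)^4 .
\label{delta}
\end{equation}
Together with Eq.~(\ref{Ubound}), this gives $V>0$ for $7\le s\le L$ and every $h$.

It remains to treat $s<7$.
The $h$-dependent terms are negative only if $h^2<|\lm^{\rm eff}|\phi^2/\lambda_H^{\rm eff}$.
By Eqs.~(\ref{vphi}), (\ref{Hbound2}) and (\ref{mixbound}), this requires $h\lesssim10^7$\,GeV, and so $r>27$.
Using Eq.~(\ref{Hbound}) again at such $r$ narrows the region to $\sqrt w\lesssim10^6$\,GeV.
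At these scales the SM coupling is sizable and varies slowly,
with $\lambda_H\gtrsim0.03$ and $|\beta_{\lambda_H}|\lesssim0.2\lambda_H$ \cite{Buttazzo}.
There is then a single minimum in $h$, and
\begin{equation}
 \delta\simeq\frac{(\lm^{\rm eff})^2}{4\kappa g^4\lambda_H^{\rm eff}}<0.8,\qquad|\delta'|\lesssim0.3\,\delta .
\end{equation}
Hence $(U-\delta)'>0.3$, while $|(U-\delta)''|\lesssim0.15$.
The derivative of Eq.~(\ref{W}) has the sign of $4(U-\delta)+(U-\delta)'$.
This function is increasing, so it has only one zero, which is the vacuum of Sect.~\ref{sec:model}.

We conclude that the EW vacuum is the global minimum, for every set of $p_i$ and for $g_P\le0.1$.
Lowering $g$ only strengthens the inequalities, so no upper bound on $M_{Z'}$ appears.

We add a remark on the boundary condition.
Equation (\ref{flat}) refers to a definite scheme, and physics at the Planck scale could add finite thresholds.
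For the central input, the Higgs direction stays stable as long as $\lambda_H(\MP)\gtrsim-3\times10^{-4}$.
A threshold $\lambda_\Phi(\MP)=\kappa g^4c_0$ replaces $C$ by $C+c_0$ in Eq.~(\ref{Usol}).
The singlet mass is thus a direct probe of such a threshold.
Even if $c_0$ cancels $C$ completely, $B$ remains positive for $N_\nu=1$,
and the CW minimum exists beyond $M_{Z'}=3.7$\,TeV.

\section{Predictions and experimental bounds}
\label{sec:exp}

Table~\ref{masses} lists values of Eqs.~(\ref{MZ}) and (\ref{Mphi}).
The light scalar moves along the valley $h\propto\phi$,
so its mixing angle with the Higgs boson is $\theta\simeq v_H/v_\Phi$.
The ranges of $S$ and $D$ give, for any right-handed neutrino spectrum,
\begin{equation}
 7\,{\rm GeV}\lesssim M_\phi\,\frac{140\,{\rm GeV}}{\bar m}\lesssim12\,{\rm GeV}
 \qquad{\rm for}\quad3\,{\rm TeV}\le M_{Z'}\le100\,{\rm TeV}.
\label{window}
\end{equation}
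Without the finite term, $M_\phi$ would fall in proportion to $g$,
reaching about $0.1$\,GeV at $M_{Z'}=100$\,TeV for $N_\nu=1$.
With it, the scalar is always too heavy to be produced in $B$ or $K$ meson decays.

\begin{table}[t]
\centering
\begin{tabular}{|c|ccc|ccc|}\hline
 & & & & \multicolumn{3}{c|}{$M_\phi$ [GeV]}\\
$M_{Z'}$ [TeV] & $L$ & $g_\chi$ & $\theta$ & $N_\nu=1$ & $N_\nu=2$ & $N_\nu=3$\\ \hline\hline
3   & 34.3 & 0.073  & $1.2\times10^{-2}$ & 7.9 & 9.3  & 10.6\\
5   & 33.8 & 0.044  & $4.3\times10^{-3}$ & 7.5 & 9.4  & 10.6\\
10  & 33.1 & 0.022  & $1.1\times10^{-3}$ & 7.3 & 9.6  & 10.7\\
100 & 30.8 & 0.0023 & $1.1\times10^{-5}$ & 7.8 & 10.3 & 11.5\\ \hline
\end{tabular}
\caption{Points with an absolutely stable vacuum, for $\bar m=140$\,GeV.
At fixed $M_{Z'}$, the entries $g_\chi$, $\theta$ and $M_\phi$ are approximately proportional to $\bar m$.}
\label{masses}
\end{table}

The ATLAS dilepton search with 139\,fb$^{-1}$ excludes the benchmark $Z'_\chi$ below 4.8\,TeV \cite{ATLAS}.
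That benchmark has $g\simeq0.37$ in our normalization.
The signal scales as $g^2$, so the limit on the flatland line is weaker, and we do not recast it here.
All points with $M_{Z'}\ge5$\,TeV evade it.
For $N_\nu=1$, these points were previously regarded as excluded by vacuum stability.

The Dirac Yukawa couplings $Y_N$ add a term of size $16\kappa Y_N^2y_i^2$ to $\beta_{\lm}$.
For the seesaw value $Y_N^2\sim2m_\nu M_N/v_H^2$ with $m_\nu\sim0.05$\,eV,
its ratio to the gauge term is of order $10^{-4}(M_{Z'}/100\,{\rm TeV})^3$.
Our formulas are thus unaffected up to several hundred TeV.
At larger masses this term should be added to Eq.~(\ref{vphi}).

The sharpest test comes from the top mass.
As in earlier flatland studies, $\lambda_H(\MP)=0$ requires $M_t\simeq171$\,GeV.
This is about $2\sigma$ below the pole mass from cross sections, $172.4\pm0.7$\,GeV.
It is about $5\sigma$ below the Monte Carlo mass, $172.57\pm0.29$\,GeV,
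if the latter is identified with the pole mass \cite{PDG,Hiller}.
Our result does not relieve this tension.

\section{Conclusion}

We have determined the ground state of the $U(1)_\chi$ model
with vanishing $\MSb$ quartic couplings at the Planck scale.
With this boundary condition, the finite one-loop terms control the sign of the potential.

In the Higgs direction, they exceed the negative dip of $\lambda_H$ by a factor of about five.
The stability requirement $M_h\gtrsim129$\,GeV is thereby relaxed to about 123\,GeV or less,
which admits the measured mass.
In the singlet direction, they are positive for every Majorana spectrum.
They yield a CW vacuum at arbitrarily weak coupling,
so the bound $M_{Z'}\lesssim3.7$\,TeV is absent and $K<1$ is not needed.
In the mixed directions, the induced portal coupling is too small to create another minimum.

The model therefore has an absolutely stable EW vacuum with a 125\,GeV Higgs boson
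for $M_{Z'}\gtrsim2.2$\,TeV, without any additional field or coupling.
It requires $M_t\simeq171$\,GeV and predicts a singlet scalar in the window (\ref{window}).

\appendix
\section{$\beta$ functions and boundary values}
\label{app:RGE}

In our variables, the one-loop RGEs of Refs.~\cite{CJL,HIO2,HY} are as follows,
with a dot denoting $\kappa^{-1}d/d\ln\mu$:
\begin{align}
 &\dot g_Y=\tfrac{41}6g_Y^3,\qquad\dot g_2=-\tfrac{19}6g_2^3,\qquad\dot g_3=-7g_3^3,\qquad\dot g=ag^3,\\
 &a=\tfrac{964}{123}+\tfrac{41}6\left(x-\tfrac{32}{41}\right)^2,\qquad
 \dot x=\tfrac{41}3g_Y^2\left(x-\tfrac{32}{41}\right),\\
 &\dot u_i=2g^2u_i\left(4u_i+2\sigma_1-6-a\right),\\
 &\dot y_t=-y_t\left(\Gamma+\tfrac{17}{12}g_{\rm mix}^2-\tfrac35g_{\rm mix}g+\tfrac6{25}g^2\right),\label{RGEyt}\\
 &\dot\lambda_H=\Omega\lambda_H+\lm^2-6y_t^4+G,\label{RGEH}\\
 &\dot\lambda_\Phi=20\lambda_\Phi^2+2\lm^2+(8\sigma_1-48)g^2\lambda_\Phi+(96-16\sigma_2)g^4,\\
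 &\dot\lambda_{\rm mix}=\lm\left[\tfrac12\Omega+8\lambda_\Phi+4\lm+(4\sigma_1-24)g^2\right]+12g_H^2g^2 .\label{RGEmix}
\end{align}
Here
\begin{align}
 \Gamma&=8g_3^2+\tfrac94g_2^2+\tfrac{17}{12}g_Y^2-\tfrac92y_t^2,\qquad
 G=\tfrac38\left(2g_2^4+\bar g^4\right),\\
 \Omega&=24\lambda_H+12y_t^2-9g_2^2-3g_Y^2-3g_H^2 .
\end{align}
The equation for $x$ has the solution $x=\frac{32}{41}+\frac4{205}\,g_Y^2/g_Y^2(\MP)$.

For the SM input, we use the extrapolation in Sect.~4.1 of Ref.~\cite{Buttazzo},
which combines two-loop matching with three-loop running.
At $\mu=1.22\times10^{19}$\,GeV it gives
\begin{align}
 &\sqrt{5/3}\,g_Y\simeq0.615,\qquad g_2=0.5055,\qquad g_3=0.4873+0.0002\Delta_3,\nonumber\\
 &y_t=0.3825+0.0051\Delta_t-0.0021\Delta_3,\\
 &\lambda_H=-0.0143-0.0066\Delta_t+0.0018\Delta_3+0.0029\Delta_h,\nonumber
\end{align}
where $\Delta_t=M_t/{\rm GeV}-173.34$, $\Delta_h=M_h/{\rm GeV}-125.15$
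and $\Delta_3=(\alpha_3(M_Z)-0.1184)/0.0007$.
Running down by $1.61$ units of $\ln\mu$ to $\MP$ lowers $\lambda_H$ by $2\times10^{-4}$
and multiplies $y_t$ by $1.023$.
It also gives the gauge couplings in Eq.~(\ref{input}).
The condition $\lambda_H(\MP)=0$ then yields
\begin{equation}
 \Delta_t=-2.2+0.27\Delta_3+0.44\Delta_h,\qquad
 y_t(\MP)=0.380-0.0007\Delta_3+0.0023\Delta_h .
\label{ytMh}
\end{equation}
For $g_P\le0.1$, the $Z'$ boson adds less than $0.003$ to $G$.
This changes $\lambda_H(M_t)$ by about $6\times10^{-4}$ at most, the equivalent of $0.3$\,GeV in $M_h$.
It also changes the running of $y_t$ by less than $0.06\%$.
Together these move $y_t(\MP)$ by no more than about $0.001$.
With $\alpha_3(M_Z)=0.1180\pm0.0009$ \cite{PDG}, we arrive at the range in Eq.~(\ref{input}).

\section{Lower bounds on the effective quartic couplings}
\label{app:bound}

We prove Eqs.~(\ref{Hbound}) and (\ref{mixbound}) for $0\le r\le37.2$, where now $r=\ln(\MP/\mu)$.
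We use the gauge couplings of Eq.~(\ref{input}), $y_t(\MP)\ge0.375$, and $0\le g_H^2\le0.007$.
We also use $y_t\le0.94$, which holds above $M_t$ \cite{Buttazzo}.
No assumption is made on the scale at which $g_H$ is switched off.

The EW gauge couplings are $g_2^{-2}=3.846-0.0401r$ and $g_Y^{-2}=4.545+0.0865r$.
They satisfy $0.474\le\bar g^2\le0.561$, and $\bar g^2\le0.487$ for $r\le10$.
Both $g_2^2$ and $g_Y^2$ are convex in $r$.
Hence $G$, evaluated with $g_H^2=0.007$, is convex too.
Its values at $r=0$, 10 and 37.2 are below $0.1397$, $0.1504$ and $0.2532$.
With $\tau=r-10$, the chords give
\begin{equation}
 G\le0.1397+0.0011\,r\quad(r\le10),\qquad G\le0.1504+0.0038\,\tau\quad(r\ge10).
\end{equation}

The $U(1)_\chi$ terms in Eq.~(\ref{RGEyt}) form a positive quadratic form.
So $y_t$ is bounded below by the solution of $dy_t/dr=\kappa y_t\Gamma$ that starts from $0.375$.
On this solution $\Gamma(0)=2.23$, and
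\begin{equation}
 \frac1\kappa\frac{d\Gamma}{dr}=112g_3^4+\frac{57}4g_2^4-\frac{697}{36}g_Y^4-9y_t^2\Gamma .
\end{equation}
At a point where $\Gamma=2.2$, we would have $9y_t^2\Gamma\le4.4(8g_3^2-0.9)$,
because $\frac94g_2^2+\frac{17}{12}g_Y^2<1.3$.
The right-hand side would then exceed $112g_3^4-35.2g_3^2+3$, which is always positive.
Thus $\Gamma$ cannot fall to $2.2$, and
\begin{equation}
 y_t^4\ge0.375^4\,e^{0.0557r}.
\label{ylow}
\end{equation}
Expanding the exponential, we find for $P\equiv6y_t^4-G$
\begin{equation}
 P\ge\begin{cases}
 -0.0211+0.0055\,r&(r\le10),\\
 0.056+0.0077\,\tau+0.00032\,\tau^2&(r\ge10).
 \end{cases}
\end{equation}

We now show that
\begin{equation}
 \lambda_H\ge\kappa f(r),\qquad f(r)=0.0025\,r^2-0.022\,r\ge-0.0484 .
\label{barrier}
\end{equation}
Suppose that this holds up to some $r$.
We have $9g_2^2\le2.34+0.04r$, $3g_Y^2+3g_H^2\le0.681$ and $12y_t^2\ge1.687+0.046r$.
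Therefore $\Omega>-1.4$ in that range, and the square bracket in Eq.~(\ref{RGEmix}) exceeds $-0.94$.
The associated integrating factor is at most $e^{0.94\kappa\times37.2}<1.25$.
Since $12g_H^2g^2\le7.68g_P^4$, it follows that
\begin{equation}
 0\le-\lm\le9.6\,\kappa g_P^4\,r,
\label{mixrun}
\end{equation}
and in particular $\lm^2<10^{-7}$.
At any point where $\lambda_H=\kappa f$, we also have $\Omega<10$, and Eq.~(\ref{RGEH}) gives
\begin{equation}
 \frac d{dr}\left(\frac{\lambda_H}\kappa-f\right)=P-\frac{df}{dr}-\kappa\Omega f-\lm^2 .
\label{contact}
\end{equation}
The terms on the right are bounded as follows:
\begin{center}
\begin{tabular}{|c|c|c|}\hline
range & lower bound on $P-df/dr$ & upper bound on $\kappa\Omega f$\\ \hline\hline
$0\le r\le8.8$ & $0.0009$ & $0.0005$\\
$8.8\le r\le10$ & $0.005$ & $0.002$\\
$r\ge10$ & $0.028+0.0027\tau+0.00032\tau^2$ & $0.002+0.0018\tau+0.00016\tau^2$\\ \hline
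\end{tabular}
\end{center}
So Eq.~(\ref{contact}) is strictly positive at every point of contact, including $r=0$.
The coupling can never cross $\kappa f$ from above, which proves Eqs.~(\ref{barrier}) and (\ref{mixrun}).

At $\mu^2=\max(w,z)$, the finite term in Eq.~(\ref{mixeff}) is at least
$-2\kappa g_H^2g^2\ge-\frac16\times7.68\,\kappa g_P^4$.
Any further running multiplies it by less than $1.25$.
Adding it to Eq.~(\ref{mixrun}) gives Eq.~(\ref{mixbound}).

It remains to bound the finite terms (\ref{ctcV}).
The function $c_t$ increases with $\bar g^2$, so we may set $\bar g^2=0.474$.
As a function of $y_t$ it has a single maximum, so its minimum lies at an end of the allowed range.
At $y_t=0.94$ it equals $0.43$.
At the lower end (\ref{ylow}), it is at least $0.05932\,e^{0.0557r}(2.0219-0.02785r)$.
Both values exceed $0.1199+0.005r$ over the whole range, and hence so does $c_t$.

The function $c_V$ increases with both $\bar g^2$ and $g_2^2$.
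For $r\le10$, we set $\bar g^2=0.487$ and use $\partial c_V/\partial g_2^2<0.19$ and $g_2^2\le0.260+0.0031r$.
This gives $c_V\le0.0741+0.0006r$.
For $r\ge10$, the largest couplings give $c_V<0.125$.
Therefore
\begin{equation}
 c_t-c_V\ge0.045+0.0044\,r\quad(r\le10),\qquad c_t-c_V\ge0.005\,r-0.006\quad(r\ge10).
\end{equation}
Adding Eq.~(\ref{barrier}), we obtain Eq.~(\ref{Hbound}).

\begin{thebibliography}{99}
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
\bibitem{Bezrukov} F.~Bezrukov, M.~Yu.~Kalmykov, B.~A.~Kniehl and M.~Shaposhnikov, JHEP {\bf 10}, 140 (2012) [arXiv:1205.2893].
\bibitem{Degrassi} G.~Degrassi {\it et al.}, JHEP {\bf 08}, 098 (2012) [arXiv:1205.6497].
\bibitem{Buttazzo} D.~Buttazzo {\it et al.}, JHEP {\bf 12}, 089 (2013) [arXiv:1307.3536, updated version of 2014].
\bibitem{FN} C.~D.~Froggatt and H.~B.~Nielsen, Phys.\ Lett.\ B {\bf 368}, 96 (1996).
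\bibitem{SW} M.~Shaposhnikov and C.~Wetterich, Phys.\ Lett.\ B {\bf 683}, 196 (2010) [arXiv:0912.0208].
\bibitem{IO} S.~Iso and Y.~Orikasa, PTEP {\bf 2013}, 023B08 [arXiv:1210.2848].
\bibitem{CJL} E.~J.~Chun, S.~Jung and H.~M.~Lee, ``Radiative generation of the Higgs potential,'' arXiv:1304.5815.
\bibitem{HIO1} M.~Hashimoto, S.~Iso and Y.~Orikasa, ``Radiative symmetry breaking at the Fermi scale and flat potential at the Planck scale,'' arXiv:1310.4304.
\bibitem{HIO2} M.~Hashimoto, S.~Iso and Y.~Orikasa, ``Radiative symmetry breaking from flat potential in various $U(1)'$ models,'' arXiv:1401.5944.
\bibitem{CW} S.~R.~Coleman and E.~J.~Weinberg, Phys.\ Rev.\ D {\bf 7}, 1888 (1973).
\bibitem{HTY} Y.~Hamada, K.~Tsumura and M.~Yamada, ``Scalegenesis and fermionic dark matters in the flatland scenario,'' arXiv:2002.03666.
\bibitem{HY} N.~Haba and Y.~Yamaguchi, ``Vacuum stability in the $U(1)_\chi$ extended model with vanishing scalar potential at the Planck scale,'' arXiv:1504.05669.
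\bibitem{HIKY} N.~Haba, H.~Ishida, N.~Kitazawa and Y.~Yamaguchi, ``A new dynamics of electroweak symmetry breaking with classically scale invariance,'' arXiv:1512.05061.
\bibitem{OOT} S.~Oda, N.~Okada and D.~Takahashi, arXiv:1504.06291; A.~Das, S.~Oda, N.~Okada and D.~Takahashi, arXiv:1605.01157.
\bibitem{FJSE} C.~Ford, D.~R.~T.~Jones, P.~W.~Stephenson and M.~B.~Einhorn, Nucl.\ Phys.\ B {\bf 395}, 17 (1993).
\bibitem{CEQ} J.~A.~Casas, J.~R.~Espinosa and M.~Quir\'os, Phys.\ Lett.\ B {\bf 342}, 171 (1995).
\bibitem{Hiller} G.~Hiller, T.~H\"ohne, D.~F.~Litim and T.~Steudtner, ``Vacuum stability in the Standard Model and beyond,'' arXiv:2401.08811, Table~I.
\bibitem{AFS} A.~Andreassen, W.~Frost and M.~D.~Schwartz, Phys.\ Rev.\ Lett.\ {\bf 113}, 241801 (2014); Phys.\ Rev.\ D {\bf 91}, 016009 (2015).
\bibitem{multi} M.~Bando, T.~Kugo, N.~Maekawa and H.~Nakano, Prog.\ Theor.\ Phys.\ {\bf 90}, 405 (1993); J.~A.~Casas, V.~Di~Clemente and M.~Quir\'os, Nucl.\ Phys.\ B {\bf 553}, 511 (1999).
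\bibitem{ATLAS} G.~Aad {\it et al.} (ATLAS Collaboration), Phys.\ Lett.\ B {\bf 796}, 68 (2019).
\end{thebibliography}

\end{document}
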